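# Church's problem over all countable chains and over the Borel real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church's problem asks whether a monadic second-order (MSO) specification is realized by a causal operator. It was known to be decidable when the input changes only at a well-ordered set of times, namely over countable ordinals and for finitely variable signals. We remove this restriction. Realizability is effectively MSO-definable, uniformly over all countable labelled linear orders. Hence Church's problem over such an order is decidable exactly when its monadic theory is. In particular it is decidable over ℤ and ℚ. Over the real line it is decidable for arbitrary Borel signals. We also answer the two open questions of Rabinovich and Fattal on finitely variable signals.

## 1. Introduction

A *word* is a linear order (a *chain*) $T$ labelled by a finite alphabet $\Pi$. We regard $T$ as time and the labels as fixed parameters. Inputs are maps $X:T\to\Sigma$ and outputs are maps $Y:T\to\Gamma$, where $\Sigma,\Gamma$ are finite and nonempty. A *specification* is an MSO sentence $\varphi$ about the word, $X$ and $Y$.

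A map $F$ from inputs to outputs is *causal* if $F(X)(t)$ depends only on the values of $X$ at times $\le t$. It is *strictly causal* if $F(X)(t)$ depends only on the values at times $<t$. We call these the two *modes*. The map *realizes* $\varphi$ if $(X,F(X))$ satisfies $\varphi$ for every $X$. *Church's problem* is to decide whether such an $F$ exists.

### Previous results

- Büchi and Landweber [BL] solved the problem over $\omega$.
- Rabinovich [R07] showed that over a labelled copy of $\omega$ it is decidable exactly when the monadic theory is. The corresponding game quantifier can be eliminated over $\omega$; see [KNPS].
- Rabinovich [R09] proved decidability over every countable ordinal, and showed that the winner is MSO-definable over these ordinals.
- Jenkins, Ouaknine, Rabinovich and Worrell [JORW] decided the existence of *definable* operators on right-continuous signals.
- Rabinovich and Fattal [RF] decided the existence of arbitrary causal operators on *finitely variable* signals. These are the signals on $[0,\infty)$ with finitely many jumps in each bounded interval.

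In all these settings a play unfolds along a well-ordered sequence of input changes. Over ℤ or ℚ, or for Borel signals, there is no such sequence. I know of no previous decidability result for these cases.

### New results

**Theorem A.** *In either mode, one can compute from a specification $\varphi$ an MSO sentence $\varphi^*$ such that, for every countable word $w$,*
$$\varphi\text{ is realizable over }w\iff w\models\varphi^*.$$

A specification that mentions neither $X$ nor $Y$ is realizable exactly when it is true. So **Church's problem over any countable word is many-one equivalent to the monadic theory of that word.** By Rabin's theorem, it is decidable over ℤ, ℚ and $\mathbb Q_{\ge0}$. It is also decidable whether $\varphi$ is realizable over some, or every, countable word. Since parameters are allowed, the quantifier "there is a causal operator" can be eliminated over countable chains, even when nested.

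**Theorem B.** *Let time be $\mathbb R$ or $[0,\infty)$. Let inputs and outputs be arbitrary Borel signals, and let set quantifiers range over Borel sets. Then Church's problem is decidable in both modes.*

Theorem B uses Manthe's decision procedure for the Borel monadic theory of order [Ma]. It contains the main theorem of [RF] as a special case (Section 7). The next theorem answers the two questions left open in the conclusion of [RF].

**Theorem C.** *For finitely variable signals:*

1. *Causal realizability of a specification given by a deterministic parity automaton with $d$ priorities reduces in polynomial time to a parity game with $d+2$ priorities. It is therefore in polynomial time for each fixed $d$.*
2. *Church's problem for Metric Interval Temporal Logic (MITL) is undecidable in both modes.*

### Scope

The hypotheses of Theorems A and B cannot simply be dropped. Over $\omega_1$, realizability of one fixed MSO specification is independent of ZFC [LS]. Over ℝ with arbitrary sets, the monadic theory itself is undecidable [Sh, GS].

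As in [RF], operators are arbitrary maps. Ours are built from finite-state strategies using the axiom of choice, and in general they cannot be Borel maps. For example, over ℚ the specification "$X$ and $Y$ agree on a nonempty initial segment" is strictly causally realizable by Lemma 2 below. Against independent fair bits, however, a Borel strictly causal map is correct at $n$ given times with probability $2^{-n}$. It therefore satisfies the specification with probability zero.

### Method

An operator can guess the future of its input from a germ, follow the guess until it fails, and guess again. This idea comes from Hardin and Taylor [HT]. It yields a process of unbounded countable length, whose outcome depends on where the failures accumulate.

The main step (Section 4) controls all limit stages of this process by one $\omega$-regular game. The game uses promises in the style of Walukiewicz's pushdown games [Wa]. Sections 5 and 6 then give an effective composition theorem for causal operators along arbitrary countable sums.

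## 2. Logical tools

We work in two settings. In the *countable setting*, chains are countable and all subsets are admissible. In the *Borel setting*, chains are intervals of ℝ and the Borel sets are admissible. Inputs, outputs and quantified sets are always admissible. An *interval* is any convex subset.

In both settings, a map assembled from admissible maps on countably many intervals is admissible. Also, every well-ordered sequence of consecutive nonempty intervals is countable.

A *shuffle* of a finite nonempty set of colours is a colouring of ℚ in which each colour is dense. It is unique up to isomorphism. We write $\omega^*$ for the reverse of $\omega$. We use four known results.

**(T1) Decidability.** The MSO theory of the class of countable words is decidable. So are the theories of $\omega$, $\omega^*$ and, uniformly, each shuffle [Ra]. The theory of $(\mathbb R,<)$ with quantification over Borel sets is decidable [Ma, Theorem 1.1].

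**(T2) Composition** [Sh]. Given an alphabet and a quantifier rank $k$, one can compute a finite set $M$ of MSO-definable *types*. Every word has exactly one type, which effectively determines the sentences of rank $k$ it satisfies. The type of a countable ordered sum $\sum_{i\in I}w_i$ depends only on the word $(m_i)_{i\in I}$ of types of the summands. We denote it by $\prod_i m_i$. For each $m$, the condition $\prod_i m_i=m$ is effectively an MSO property of $(m_i)_{i\in I}$.

The usual induction on $k$ uses only that an admissible subset of a sum is the same as a choice of an admissible subset in each summand. So (T2) holds in both settings. We write $1$ for the type of the empty word. In the countable setting we use (T1) to discard types that do not occur. In the Borel setting, products not arising from actual intervals will play no role.

**(T3) Games** [BL]. One can decide the winner of a turn-based game of length $\omega$ with finite move sets and an MSO winning condition. The winner has a finite-state strategy.

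**(T4) Recognizability** [CCP]. Let $\tau$ map the countable words over $\Pi$ onto a finite set $S$. Suppose that $\tau(\sum_i w_i)$ depends only on the word $(\tau(w_i))_i$. Then $S$ is generated from the values of the letters and the empty word by four induced operations: binary product, $\omega$-power, $\omega^*$-power, and shuffle of a nonempty subset. From these values and the tables of the operations, one can compute an MSO sentence defining each $\tau^{-1}(s)$.

## 3. Building operators

Fix a mode. Write $X\sim_tX'$ if $X,X'$ agree at all points $\le t$ (causal mode) or $<t$ (strict mode). An *operator* on an interval $J$ is a map $F$ such that $X\sim_tX'$ implies $F(X)(t)=F(X')(t)$.

A *play* is a pair $(X,Y)$ on an interval. Its type is the type of that interval labelled by the parameters, $X$ and $Y$. The plays of $F$ are the pairs $(X,F(X))$. An *$F$-history* is the restriction of a play of $F$ to an initial segment.

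An operator restricts to any initial segment. After any $F$-history, $F$ induces a *residual* operator on the remaining interval. The union of an increasing sequence of $F$-histories is an $F$-history.

A *partial operator* is an operator with output alphabet $\Gamma\cup\{\bot\}$ such that, for every input, the points with output other than $\bot$ form a nonempty initial segment. The play on that segment is a *run*. A partial operator on an initial segment of $J$ is extended to $J$ by $\bot$.

**Lemma 1 (gluing).** *Suppose a rule chooses, from the sequence of runs produced so far, a partial operator on the part of $T$ not yet covered. Applying the rule by transfinite recursion until $T$ is covered defines an operator on $T$.*

*Proof.* Runs are nonempty, so the recursion ends at a countable stage and the output is admissible.

Let $X\sim_tX'$. Suppose the two recursions have produced the same runs so far and have not covered $t$. They then use the same partial operator, whose outputs on $X$ and $X'$ agree at all points $\le t$. Either both new runs cover $t$, with the same output there, or both cover the same set of points below $t$ and are equal. By transfinite induction, the outputs at $t$ agree. ∎

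A *prefix* of a play $(X,Y)$ on $J$ is a play $(X',Y|_H)$ on a nonempty initial segment $H$, with $X'\sim_tX$ for all $t\in H$. In causal mode this is just a restriction. In strict mode the input may in addition be changed at the greatest point of $H$, if there is one.

**Lemma 2 (guessing).** *Let $J$ be nonempty.*

*(a) Every prefix of a play of an operator $F$ is an $F$-history.*

*(b) Suppose an output $Y_X$ is given for every input $X$ on $J$. Then there is a partial operator each of whose runs is a prefix of some $(X,Y_X)$. For one prescribed input $X_0$, we can arrange that the run is all of $(X_0,Y_{X_0})$.*

*Proof.* Part (a) follows from the definitions.

For (b), call two inputs equivalent if they are $\sim_t$-related for some $t\in J$. This is an equivalence relation. Choose a representative of each class, with $X_0$ representing its own class. Let $\hat X$ be the representative of $X$. At time $t$, output $Y_{\hat X}(t)$ if $X\sim_t\hat X$, and $\bot$ otherwise.

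The first case holds on a nonempty initial segment. If $X\sim_tX'$, then the two inputs have the same representative and the same output at $t$. Each run is a prefix of $(\hat X,Y_{\hat X})$. ∎

On countable chains, both proofs also work for infinite alphabets that vary from point to point.

## 4. Dense time

**Theorem 3.** *In both modes, Church's problem is decidable over the following words $T$:*

- ***(Q)*** *a shuffle, possibly preceded by one point of one of its colours, uniformly in the set of colours;*
- ***(R)*** *$\mathbb R$ or $[0,\infty)$, with one colour, in the Borel setting.*

Case (R) is Theorem B. Let $M$ be the set of types of plays at the rank of $\varphi$, and let $A\subseteq M$ consist of the types satisfying $\varphi$.

### 4.1 Finite data

Let $J\subseteq T$ be an interval with no greatest element. Its *kind* is the colour of its least element if it has one. Otherwise its kind is "open", or "empty" if $J=\emptyset$. In both cases (Q) and (R), the kind determines $J$ up to an isomorphism preserving admissible sets.

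Consider a play on a nonempty initial segment $H$ of $J$. Its *label relative to $J$* is the pair
$$(\text{type of the play},\ \text{kind of }J\setminus H).$$
Let $L$ be the finite set of all pairs of a type and a kind.

For a play $(X,Y)$ on a nonempty such $J$, let $\Lambda(X,Y)\subseteq L$ be the set of labels of its prefixes. Since $J$ has no greatest element, the only prefix with domain $J$ is the play itself. Thus $\Lambda=\Lambda(X,Y)$ determines the type of the play, which we write $\operatorname{tp}\Lambda$.

The *menu* of an input $X$ is $\{\Lambda(X,Y):Y\text{ an output}\}$. Let $\mathcal P_\kappa$ be the set of menus of inputs on an interval of kind $\kappa$. The existence of an input with a given menu is an MSO statement, so $\mathcal P_\kappa$ is computable by (T1).

Call $B\subseteq L$ *available for $\kappa$* if every menu in $\mathcal P_\kappa$ has a member contained in $B$. Supersets of available sets are available. For nonempty $J$ of kind $\kappa$, Lemma 2 gives:

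- **(A1)** If $B$ is available for $\kappa$, some partial operator on $J$ has all its runs labelled in $B$.
- **(A2)** For any operator on $J$, the set of labels of its nonempty histories is available for $\kappa$.

### 4.2 Descents

Let $D=T$ in case (Q), and $D=T\cap\mathbb Q$ in case (R). Fix an enumeration of $D$. Fix also a periodic sequence $c_0,c_1,\dots$ containing every colour.

A *descent* is a finite or infinite sequence of intervals $J_0=T,J_1,\dots$ obtained as follows. If $J_n\neq\emptyset$, let $q_n$ be the first enumerated point of colour $c_n$ that lies in $J_n$ and is not its least element. Put
$$J_n^-=\{t\in J_n:t<q_n\},\qquad J_n^+=\{t\in J_n:t\ge q_n\}.$$
Then $J_n^-$ has the same kind as $J_n$, and $J_n^+$ has kind $c_n$. Step $n$ is designated left or right.

- In a *left* step, $J_{n+1}$ is a proper final segment of $J_n^-$, and $H_n=J_n^-\setminus J_{n+1}$. So $J_n=H_n+J_{n+1}+J_n^+$.
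- In a *right* step, $J_{n+1}$ is a proper final segment of $J_n^+$, and $H_n=J_n\setminus J_{n+1}$. So $J_n=H_n+J_{n+1}$.

Each $H_n$ is nonempty, and no $J_n$ has a greatest element. A descent is *complete* if it is infinite or ends with $\emptyset$. Below, a star on a sum or product means that its terms are arranged by decreasing index.

**Lemma 4.** *In a complete descent, let $N$ be the set of left steps and let $E=\bigcap_nJ_n$. Then*
$$T=\sum_{i\ge0}H_i+E+\sum_{i\in N}^{*}J_i^+,\qquad J_n^-=\sum_{i\ge n}H_i+E+\sum_{i\in N,\ i>n}^{*}J_i^+\quad(n\in N).$$
*The set $E$ is a single point if we are in case (R) and $N$ is infinite. Otherwise it is empty.*

*Proof.* The formulas follow by iterating the decompositions of $J_n$. For the last assertion we may assume that the descent is infinite.

Since $q_n\notin J_{n+1}$, the points $q_n$ are distinct. Suppose $p\in E\cap D$. Each step removes a nonempty initial segment, so $p$ is never the least element of $J_n$. Hence, whenever $c_n$ is the colour of $p$, the point $q_n$ is enumerated no later than $p$. This cannot happen infinitely often.

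So the interval $E$ misses $D$. It is therefore empty in case (Q), and has at most one point in case (R).

If $N$ is finite, $E$ is a final segment of some $J_n$. It is then empty because $J_n$ has no greatest element. If $N$ is infinite, the part of $T$ before $E$ has no greatest element and the part after $E$ has no least element. In case (R), completeness of ℝ gives $E\ne\emptyset$. ∎

### 4.3 The game

The players are Output and Input. Let $\kappa_0$ be the kind of $T$. Round $n$ proceeds as follows.

1. Output chooses a set $B_n$ available for $\kappa_n$, and a function $R_n:M\to2^L$.
2. Input makes one of two moves.
   - *Left:* she chooses $(m,\kappa_{n+1})\in B_n$. Put $u_n=m$.
   - *Right:* she chooses $a\in M$ and $(m,\kappa_{n+1})\in R_n(a)$. Put $u_n=am$.

The game stops if $\kappa_{n+1}$ is "empty". Available sets are nonempty and $L$ is available, so neither player gets stuck. Informally, $R_n(a)$ lists the labels that Output promises to accept on $J_n^+$ after a play of type $a$ on $J_n^-$.

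Call a sequence of rounds a *match*. For a maximal match, let $N$ be its set of left rounds. Output's winning condition depends on $N$.

- **(W1)** If $N=\emptyset$, then $\prod_{i\ge0}u_i\in A$.
- **(W2)** If $N$ is finite with maximum $n$, then $R_n(\prod_{i\ge n}u_i)$ is available for $c_n$.
- **(W3)** If $N$ is infinite, then there is an operator $g$, on the empty word in case (Q) and on a single point in case (R), with the following property. For the type $e$ of every play of $g$, and every choice of menus $\pi_n\in\mathcal P_{c_n}$ ($n\in N$), there are $\Lambda_n\in\pi_n$ ($n\in N$) such that
$$\Lambda_n\subseteq R_n\Big(\prod_{i\ge n}u_i\cdot e\cdot\prod_{i\in N,\ i>n}^{*}\operatorname{tp}\Lambda_i\Big)\qquad\text{for all }n\in N.\tag{1}$$

All move sets are finite and computable, and there are finitely many $g$. The sequences $(\pi_n)$ and $(\Lambda_n)$ range over finite alphabets. The products are MSO-definable by (T2), using the reverse order for starred products. After padding finite matches, the winning condition is thus an MSO condition over $\omega$. By (T3), the winner is decidable.

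Theorem 3 now follows from the next two propositions.

**Proposition 5.** *If an operator $F$ realizes $\varphi$, then Output wins.*

*Proof.* Before round $n$, Output holds a descent $J_0,\dots,J_n$ with the same sides and kinds as the match. He also holds an $F$-history $h_n$ on $H_0+\dots+H_{n-1}$, whose type on each $H_i$ is $u_i$.

He considers the $F$-histories extending $h_n$.

- For those that add a nonempty initial segment of $J_n^-$, he puts the label of that segment, relative to $J_n^-$, into $B_n$.
- For those that add $J_n^-$, with type $a$, and then a nonempty initial segment of $J_n^+$, he puts the label of the latter segment, relative to $J_n^+$, into $R_n(a)$.

Apply (A2) to residuals of $F$. It shows that $B_n$ is available. It also shows that $R_n(a)$ is available whenever some $F$-history extending $h_n$ has type $a$ on $J_n^-$.

Any move of Input is witnessed by an $F$-history. Output takes it as $h_{n+1}$, which determines $J_{n+1}$.

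At the end of the match the descent is complete, and $h=\bigcup_nh_n$ is an $F$-history. We use Lemma 4 in each case.

If $N=\emptyset$, then $h$ covers $T$, so (W1) holds. If $N$ has maximum $n$, then $h$ has type $\prod_{i\ge n}u_i$ on $J_n^-$, so (W2) holds.

If $N$ is infinite, let $g$ be the residual of $F$ after $h$, restricted to $E$. Take a play of $g$ and menus $(\pi_n)_{n\in N}$. Extend the input of $h$ by the input of that play on $E$, and by an input with menu $\pi_n$ on each $J_n^+$, $n\in N$. Let $\Lambda_n\in\pi_n$ be the label set of the resulting play of $F$ on $J_n^+$. The type of this play on $J_n^-$ is the argument of $R_n$ in (1). So (1) follows from Lemma 2(a) and the definition of $R_n$. ∎

**Proposition 6.** *If Output has a winning strategy $\sigma$, then $\varphi$ is realizable.*

*Proof.* We give a rule for Lemma 1. At each stage we keep a *record*, determined by the preceding runs. It consists of a finite or infinite match consistent with $\sigma$, and a descent with the same sides and kinds. The invariant is:

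> The play constructed so far has domain $\sum_iH_i$, and has type $u_i$ on each $H_i$.

Initially the match is empty. If the descent is complete, the match is maximal and hence won by Output. By Lemma 4, the play covers $T$ exactly when the descent is complete and $N=\emptyset$. Its type is then in $A$ by (W1).

It remains to define the next step when $T$ is not covered, and to maintain the record at limit stages.

*Case 1: the descent ends with $J_n\ne\emptyset$.* Let $B_n,R_n$ be the move of $\sigma$. Use (A1) to produce a run on $J_n^-$ with label in $B_n$. Append the corresponding left round to the record, taking for $J_{n+1}$ the uncovered part of $J_n^-$.

*Case 2: the descent is complete and $N$ has a maximum $n$.* By Lemma 4, the play covers exactly the points before $J_n^+$. Its type on $J_n^-$ is $a=\prod_{i\ge n}u_i$. Use (W2) and (A1) to produce a run on $J_n^+$ with label in $R_n(a)$.

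*Case 3: $N$ is infinite.* The uncovered part is $E+U$, where $U=\sum^*_{n\in N}J_n^+$. On $E$ use the operator $g$ from (W3), obtaining a play of type $e$.

For each input $X$ on $U$, apply (W3) to the menus of the restrictions $X|_{J_n^+}$. Choose outputs on the blocks $J_n^+$ that give the resulting sets $\Lambda_n$, and concatenate them into $Y_X$. On $U$, use the partial operator of Lemma 2(b).

Its run is a prefix of some $(X,Y_X)$. The blocks of $U$ have order type $\omega^*$, so the run meets a rightmost block $J_n^+$. On the earlier blocks it equals $(X,Y_X)$. On $J_n^+$ it is a prefix of the restriction of $(X,Y_X)$, so its label there belongs to $\Lambda_n$. By Lemma 4 and (1), this label is in $R_n(a)$, where $a$ is the type of the constructed play on $J_n^-$.

*Revision.* In Cases 2 and 3 we have found a left round $n$ with two properties. The play now covers $J_n^-$, with some type $a$. It ends with a nonempty initial segment of $J_n^+$ whose label lies in $R_n(a)$.

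Keep the rounds before $n$, and keep Output's move in round $n$. Replace Input's left move by the right move given by $a$ and this label. Discard all later rounds, and let $J_{n+1}$ be the uncovered part of $J_n^+$. The new match is consistent with $\sigma$, and the invariant holds.

*Limit stages.* Suppose the construction reaches a limit ordinal $\lambda$. We claim that each round is eventually present and constant before $\lambda$. We then define the record at $\lambda$ by these eventual values, as at every earlier limit stage.

Suppose that rounds $0,\dots,n-1$ are present and unchanged from some stage on. If round $n$ is absent at such a stage, the next step must be Case 1, since a revision would change an earlier round. So round $n$ is created. It cannot later be discarded, since that too would require revising an earlier round. It is revised at most once, from left to right. The claim follows by induction on $n$.

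Let $\alpha_n<\lambda$ be the step after which round $n$ keeps its eventual value. Immediately after this step, round $n$ is the last round. So the play then has domain $H_0+\dots+H_n$, and $\alpha_0<\alpha_1<\cdots$.

These steps are cofinal in $\lambda$. Otherwise, at stage $\mu=\sup_n\alpha_n<\lambda$ the record would consist of all the eventual rounds, and step $\mu$ would revise one of them.

Thus at stage $\lambda$ the play has domain $\sum_nH_n$, with the required types. The limit match is consistent with $\sigma$ because all its finite initial parts are. This proves the invariant at $\lambda$, and Lemma 1 gives the required operator. ∎

## 5. A composition theorem for operators

We turn to Theorem A and work in the countable setting. It suffices to treat strict mode. Indeed, causal operators $F$ correspond to strictly causal operators $G$ with output alphabet $\Gamma^\Sigma$, through
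$$F(X)(t)=G(X)(t)\big(X(t)\big),$$
and the specification can be rewritten accordingly.

Fix $\varphi$, and let $M$ be the set of types of plays at its rank. A *form* is a triple $\mathbb G=(\mathcal X,\mathcal F,o)$. Here $\mathcal X$ and $\mathcal F$ are nonempty sets of *inputs* and *strategies*, and $o:\mathcal X\times\mathcal F\to M$. Define
$$\operatorname{ran}f=\{o(x,f):x\in\mathcal X\},$$
$$p(x)=\{(a,A)\in M\times2^M:\ \exists f\ (o(x,f)=a\ \text{and}\ \operatorname{ran}f\subseteq A)\},$$
$$\tau(\mathbb G)=\{p(x):x\in\mathcal X\}.$$
We call $p(x)$ the *profile* of $x$ and $\tau(\mathbb G)$ the *signature* of $\mathbb G$. There are finitely many signatures.

The game types of [R09] record which sets of outcomes can be enforced. A signature also records what an enforcing strategy can do on one distinguished input. This extra information is what allows composition along chains that are not well-ordered.

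Let $(\mathbb G_i)_{i\in I}$ be forms indexed by a countable chain. Their *sum* has input set $\prod_i\mathcal X_i$. Its strategies are the strictly causal maps $f:\prod_i\mathcal X_i\to\prod_i\mathcal F_i$, and
$$o(x,f)=\prod_{i\in I}o_i(x_i,f(x)_i).$$

**Theorem 7.** *If $\tau(\mathbb G_i)=\tau(\mathbb G'_i)$ for all $i\in I$, then $\tau(\sum_i\mathbb G_i)=\tau(\sum_i\mathbb G'_i)$.*

*Proof.* Say that inputs $x,x'$ *correspond* if $p(x_i)=p(x_i')$ for all $i$. Every input on either side has a corresponding input on the other. By symmetry it suffices to prove the following. Given corresponding $x,x'$ and a strategy $f$, there is a strategy $f'$ with
$$o'(x',f')=o(x,f),\qquad\operatorname{ran}f'\subseteq\operatorname{ran}f.$$

We build $f'$ by Lemma 1. Suppose the play $(z',y')$ has been constructed on an initial segment $C$. We maintain a *shadow input* $z$ on $C$, determined by the preceding runs, such that
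$$o_i'(z_i',y_i')=o_i(z_i,f(z)_i)\qquad(i\in C).\tag{2}$$
The right side is well defined because $f$ is strictly causal.

For each primed input $v'$ on $I\setminus C$, choose a corresponding unprimed input $v$. Put $g_i=f(zv)_i$, where $zv$ is the concatenation. Since $p(v_i)=p(v_i')$, we can choose $g_i'\in\mathcal F_i'$ with
$$o_i'(v_i',g_i')=o_i(v_i,g_i),\qquad\operatorname{ran}g_i'\subseteq\operatorname{ran}g_i.$$
Apply Lemma 2(b) to the assignment $v'\mapsto g'$.

The resulting run is a prefix of some $(v',g')$. Fix one such pair for each run. Extend $z$ along the run by the values of $v$, with one possible exception. If the run has a greatest point $i$ and $z_i'\ne v_i'$, choose instead $z_i$ with
$$o_i(z_i,g_i)=o_i'(z_i',g_i').$$
This is possible by the inclusion of ranges. By strict causality, $f(z)_j=g_j$ at every point $j$ of the run, so (2) is preserved. At limit stages take the union of the shadows.

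At the end, (2) gives $o'(z',f')=o(z,f)$. Hence $\operatorname{ran}f'\subseteq\operatorname{ran}f$.

Finally, in the first stage choose $v=x$ for $v'=x'$, and make $x'$ the prescribed input of Lemma 2(b). Its first run then covers $I$, and $o'(x',f')=o(x,f)$. ∎

A countable word $w$ has a form $\mathbb G_w$. Its inputs are the inputs on $w$, its strategies are the operators on $w$, and $o(X,F)$ is the type of $(X,F(X))$.

An operator on $\sum_iw_i$ is the same as a choice, for each $i$, of an operator on $w_i$ depending only on the inputs on earlier summands. Thus
$$\mathbb G_{\sum_iw_i}\cong\sum_i\mathbb G_{w_i}.$$
By Theorem 7, the map $w\mapsto\tau(\mathbb G_w)$ satisfies the hypothesis of (T4).

Let $A_\varphi$ be the set of types satisfying $\varphi$. Then $\varphi$ is realizable over $w$ exactly when some profile in $\tau(\mathbb G_w)$ contains a pair $(a,A_\varphi)$. So the sentence $\varphi^*$ exists. To compute it, we must compute the four operations on signatures.

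## 6. Effectiveness

**Lemma 8.** *Given the signature of a form, one can find a finite form with that signature.*

*Proof.* Regard a form as a structure with unary predicates for inputs and strategies, and with binary relations $o(x,f)=a$ for $a\in M$. Being a form is expressible in first-order logic with two variables. So is the condition $(a,A)\in p(x)$, by the formula
$$\exists f\,\big(o(x,f)=a\ \wedge\ \forall x\ o(x,f)\in A\big),$$
with quantifiers relativized to the two predicates. Hence having a given signature is a two-variable sentence. Every satisfiable two-variable sentence has a finite model [Mo], so exhaustive search finds the form. ∎

**Lemma 9.** *Given finite forms, one can compute the signatures of their binary sums, $\omega$-powers, $\omega^*$-powers and shuffles.*

*Proof.* A binary sum of finite forms is finite, so that case is immediate. In the other cases let $I$ be the index word, whose colours name the forms.

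By duplicating elements, we may assume that all the forms have the same sets $\mathcal X$ and $\mathcal F$. Strategies of the sum are then operators on $I$ with these finite alphabets. Define the *value* of a play $(x,y)$ on an interval to be $\prod_io_i(x_i,y_i)$. It is MSO-definable by (T2).

Call $A\subseteq M$ *enforceable* on an interval if some operator there has all its values in $A$. On the empty interval this means $1\in A$. Put $s^{-1}A=\{a:sa\in A\}$. Call a play on $I$ *$A$-safe* if, for each of its prefixes, with domain $C$ and value $s$, the set $s^{-1}A$ is enforceable on $I\setminus C$.

We claim that $(a,A)\in p(x)$ if and only if both of the following hold:

1. every input belongs to an $A$-safe play;
2. $x$ belongs to an $A$-safe play of value $a$.

If $\operatorname{ran}f\subseteq A$, then all plays of $f$ are $A$-safe, by Lemma 2(a) and taking residuals. This proves the forward direction.

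Conversely, choose a safe play for each input, using for $x$ one of value $a$. Apply Lemma 2(b) with $x$ prescribed. After a run of value $s$, continue with an operator enforcing $s^{-1}A$. By Lemma 1 this defines an operator. Its range is contained in $A$ and its value on $x$ is $a$.

Next, "$A$ is enforceable on the proper final segment $J$" is effectively an MSO property of $J$.

- If $I=\omega$, every nonempty final segment is isomorphic to $\omega$. Enforceability there is decided by (T3).
- If $I$ is a shuffle, a final segment is determined by its kind. For each nonempty kind, enforceability is decided by Theorem 3, applied to the specification "the value lies in $A$".
- If $I=\omega^*$, proper final segments are finite. Let $\mathcal E_n$ be the family of sets enforceable on $n$ points. Then
$$\mathcal E_0=\{A:1\in A\},\qquad\mathcal E_{n+1}=\{A:\exists y\,\forall x\ \ o(x,y)^{-1}A\in\mathcal E_n\}.$$
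This sequence is effectively ultimately periodic, and MSO can express ultimately periodic conditions on the size of a finite interval.

Safety is therefore effectively MSO-definable over $I$. By the claim, so is "$x$ has profile $\pi$", for each $\pi$. By (T1) we can decide which profiles occur. ∎

**Proof of Theorem A.** The forms of the empty word and of the letters are finite, so their signatures are computable. Close this set of signatures under the four operations. Each operation is computed by replacing its arguments with finite forms (Lemma 8) and applying Lemma 9. Theorem 7 shows that this gives the correct result.

The process terminates because there are finitely many signatures. It produces the tables required by (T4). Let $\varphi^*$ be the disjunction of the sentences defining those signatures in which some profile contains a pair $(a,A_\varphi)$. ∎

## 7. Finitely variable signals

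### 7.1 The theorem of Rabinovich and Fattal, in both modes

Finite variability on $[0,\infty)$ is first-order definable. By compactness, it says that the signal is constant just after every point and just before every positive point.

Given $\varphi$, relativize its set quantifiers to finitely variable sets, obtaining $\varphi'$. Apply Theorem B to the specification

> if $X$ is finitely variable, then $Y$ is finitely variable and $\varphi'$ holds.

An operator realizing this specification restricts to one on finitely variable signals. Conversely, let $F$ be an operator on finitely variable signals. On a Borel input $X$, output $F(X')(t)$ at time $t$ if $X\sim_tX'$ for some finitely variable $X'$, and a fixed letter otherwise. This extends $F$ to an operator whose outputs are constant on countably many intervals covering $[0,\infty)$, and hence Borel.

### 7.2 Proof of Theorem C(1)

As in [RF], the automaton reads the values of a play at $t_0$, on $(t_0,t_1)$, at $t_1$, and so on. Here $0=t_0<t_1<\cdots$ is any unbounded sequence containing all jumps, and acceptance does not depend on the sequence. We adapt the tick-and-blame idea of [dA].

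Round $i$ of our game has two parts.

1. Input chooses a point value $a_i$, and Output answers with $b_i$. If $i>0$, Input may instead *skip*, which sets $(a_i,b_i)=(a'_{i-1},b'_{i-1})$.
2. Input chooses an interval value $a_i'$. Output answers with $b_i'$ and decides whether to *tick*.

Round $i>0$ is a *change* if Input skips or if $a'_{i-1},a_i,a_i'$ are not all equal. If there are infinitely many ticks, Output wins when the automaton accepts. Otherwise he wins when there are infinitely many changes.

*From a winning strategy to an operator.* In round $i$, set a deadline $d_i=t_i+1$ after a tick, and $d_i=t_i+2^{-i}$ otherwise. Let $t_{i+1}$ be the earlier of $d_i$ and the next jump of $X$. Feed the values of $X$ to the strategy, recording a skip when $t_{i+1}<d_i$ and $X(t_{i+1})=a_i'$.

A skip is the one case in which the end of the round is not visible at time $t_{i+1}$. In that case the output there is still $b_i'$, so the operator is causal.

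If there are infinitely many changes, finite variability gives $t_i\to\infty$. Since $\sum2^{-i}$ converges, there are infinitely many ticks. If there are finitely many changes, the winning condition gives infinitely many ticks. Eventually all deadlines are reached, so again $t_i\to\infty$. In both cases the output is finitely variable and the play is accepted.

*From an operator $F$ to a winning strategy.* Output maintains an $F$-history and answers point values according to $F$. Given $a_i'$, he considers the input that stays equal to $a_i'$ after $t_i$. Let $d_i\le t_i+1$ be maximal such that the output of $F$ on this input is constant on $(t_i,d_i)$.

He answers with this constant, and ticks exactly when $[t_i,d_i)$ contains an integer. If Input does not skip next, he sets $t_{i+1}=d_i$. If she skips, he chooses $t_{i+1}\in(t_i,d_i)$, beyond that integer if there is one.

With infinitely many ticks, $t_i\to\infty$ and the match describes a play of $F$, which is accepted. With finitely many ticks, the $t_i$ are bounded. If there were also finitely many changes, Output would eventually always consider the same input $X$. All sufficiently late $t_i$ would then be jumps of $F(X)$, contradicting finite variability.

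*The parity condition.* Use the convention that the least priority seen infinitely often must be even. Store the automaton state and the least priority seen since the last tick, and emit that priority at each tick. Fix an even number $r$ above all priorities. In a round without a tick, emit $r$ if the round is a change, and $r+1$ otherwise. This is a parity game of polynomial size with $d+2$ priorities. ∎

### 7.3 Proof of Theorem C(2)

MITL has Boolean connectives and the strict until $\mathsf U_I$, where $I$ is a non-singleton interval with integer or infinite endpoints. We write $\Diamond_I\psi$ for $\mathrm{true}\,\mathsf U_I\,\psi$ and omit $I=(0,\infty)$. We let the input request one exact distance check. This follows the idea of the undecidability proofs for timed words in [DGRR, Br].

We reduce from a standard tiling problem. We are given a finite set $\Delta$ of tiles, horizontal and vertical adjacency relations, and sets of left, right, bottom and goal tiles. No bottom tile may be placed above another tile. The question is whether, for some $n\ge2$, the strip $\{1,\dots,n\}\times\mathbb N$ has a tiling that respects the adjacencies and the three borders and uses a goal tile. This is undecidable, since rows can encode successive configurations of a Turing machine on a tape of length $n$.

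The output alphabet is $\Delta\times\{\#,0,1\}$. Call the second component the *ruler*, and call a maximal interval on which it is constant a *cell*. Let $\psi$ say:

- The output is right-continuous, and its tile changes only where its ruler changes.
- The first cell is a $\#$-cell. All tiles on $[0,1)$ are bottom tiles, and no later $\#$-cell carries a bottom tile.
- Each $\#$-cell carries a left tile. A cell followed by a $\#$-cell carries a right tile. All other consecutive cells respect horizontal adjacency.
- A goal tile occurs.

These conditions are expressible in MITL. Right-continuity says that $b\to b\,\mathsf U\,b$ always holds, for each letter $b$. For $b\ne b'$, "$b$ is directly followed by $b'$" is $b\wedge(b\,\mathsf U\,b')$.

Call letters $b,b'$ *compatible* if they have the same ruler and the tile of $b'$ may be placed above that of $b$. Consider the condition
$$Y(t),\,Y(t+1)\text{ are compatible for all }t\ge0.\tag{3}$$

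A tiling exists exactly when some finitely variable $Y$ satisfies $\psi$ and (3). Given a tiling, put row $j$ on $[j,j+1)$, in equal cells with rulers $\#,0,1,0,1,\dots$. Conversely, (3) makes the ruler periodic and forces a tile change at time $1$. By $\psi$, the $\#$-cells then start exactly at the integers, and the unit intervals form the rows of a tiling.

The input is a single proposition $m$. Put $\mu=\Diamond_{(0,1]}m\wedge\neg\Diamond_{(0,1)}m$. Let $\Phi$ be the MITL formula saying:

- If $m$ never holds, then $\psi$ holds.
- If $m$ holds at exactly one positive time, then for all incompatible $b,b'$,
$$\neg\big(\Diamond(b\,\mathsf U\,\mu)\wedge\Diamond(b'\,\mathsf U\,m)\big).$$

If that time is $t+1$ with $t>0$, then $\mu$ holds exactly at $t$. The second clause then says that the outputs just before $t$ and just before $t+1$ are compatible. If the time is at most $1$, the clause holds trivially.

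If $Y$ satisfies $\psi$ and (3), the constant operator with value $Y$ realizes $\Phi$.

Conversely, let $F$ realize $\Phi$, and let $Y$ be its output when $m$ never holds. Then $Y$ satisfies $\psi$. On the input in which $m$ holds only at $t+1$, the output agrees with $Y$ before $t+1$. So the values of $Y$ just before $t$ and $t+1$ are compatible for every $t>0$. Right-continuity gives (3).

Thus, in either mode, $\Phi$ is realizable exactly when a tiling exists. ∎
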